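\documentclass[journal,draftcls,onecolumn,letterpaper,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Pro}{\mathsf{P}}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\be}{\bar\eta}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\sN}{\mathsf{N}}

\begin{document}

\title{Sequential anomaly identification with many sources: a dimension-free theory under generalized error metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The anomalous sources among $M$ independent ones are to be identified with an average of at most $K$ observations per time instant, so that the probability of $k$ or more errors is at most $\alpha$. The optimal time is known to first order when $\alpha\to0$ with $M$ and $k$ fixed. Here it is determined whenever $k$ and $|\log\alpha|$ are both large, with no condition that relates them to each other or to $M$. The lower and upper bounds are non-asymptotic and coincide up to a factor $1\pm\epsilon$ in $k$ and $K$, with constants that depend neither on the number of sources nor on their distributions. They cover the generalized misclassification and familywise error rates, and any finite family of additive losses. The answer is expressed through single-source optimal stopping problems with least favorable priors, and it is attained by independent single-source tests followed by one joint check. Under full sampling, or when $K$ is small compared with $k$ and $|\log\alpha|$, the minimax time is also determined, and for sources of finitely many types one policy is shown to be optimal for all numbers of anomalies at once. When anomalies are sparse, the optimal number of observations per source has an explicit finite limit, whereas that of the sum-intersection rule with its analytical threshold diverges.
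\end{abstract}

\section{Introduction}
In network monitoring, spectrum sensing and high-throughput screening, a large number of data sources must be classified with a limited measurement budget. Some mistakes are acceptable in such applications, but a large number of them is not. This is the purpose of generalized error metrics, which bound the probability of at least $k$ errors, or the probabilities of at least $k_1$ false positives and of at least $k_2$ false negatives.

The optimality theory for these problems follows the small-error asymptotics of Chernoff \cite{chernoff}. Classical error metrics under sampling constraints were treated in \cite{cz,tf23}, and generalized metrics under full sampling by Song and Fellouris \cite{sf}. Our starting point is the work of Tsopelakos and Fellouris \cite{tf}, which combines the two features. For the misclassification metric, it shows that the optimal expected time is asymptotic to $|\log\alpha|/V$, where $V$ is the value of a max-min problem in the Kullback--Leibler numbers of the sources. Related recent work concerns composite hypotheses \cite{tfm}, several tolerance levels at once \cite{xing}, and second-order terms \cite{ls}.

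In \cite{sf,tf}, the number of sources $M$ and the tolerance $k$ are fixed. The sum-intersection rule used there has threshold $|\log\alpha|+\log\binom Mk$, and the second term is treated as negligible. This term is about $557$ for $M=10^4$ and $k=100$. Thus the existing theory does not describe the large problems for which generalized metrics are intended.

The available results for many sources concern other criteria. These include exact recovery of a sparse set \cite{mn,castro} and false discovery rates \cite{hb,rdb,wgs}. In query complexity, direct product theorems \cite{drucker,bb,beo} describe the small probability with which an algorithm short of queries solves all, or most, of many instances. Our constraint is on the opposite tail: the probability of \emph{many errors} must be small, for every configuration of the sources. To our knowledge, the optimal time under this constraint has not been determined for growing $M$ and $k$, even with full sampling.

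The contributions of this work are the following.
\begin{enumerate}
\item[(i)] We define a time $n_\pi$ through single-source problems. We prove that, apart from a small perturbation of the tolerances and the budget, every policy is very unlikely to stop before $n_\pi$ (Theorem \ref{th:lower}), and some policy is very likely to stop by $n_\pi$ (Theorem \ref{th:upper}). The only size requirement is that the tolerances and $|\log\alpha|$ exceed a constant. The sources may all differ, their observations may be dependent in time, and no moment condition is imposed.
\item[(ii)] Under full sampling or a small budget, we show that product priors are least favorable, which gives the minimax time (Theorem \ref{th:minimax}). For sources of finitely many types, we construct one policy that is optimal in expectation for all numbers of anomalies (Theorem \ref{th:types}).
\item[(iii)] We evaluate the optimum when the tolerance is proportional to $M$, and when the anomalies are sparse (Section \ref{sec:examples}). In the second case $|\log\alpha|/V$ can be too small by an arbitrarily large factor, and the sum-intersection rule is too slow by an unbounded factor.
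\end{enumerate}

Several tools are borrowed. Decoupling sources by a price on observations is Whittle's relaxation \cite{whittle}. Our joint check is a product of e-variables, and Lemma \ref{lem:dual} is a version, with stopping and losses, of the duality for growth-optimal e-variables \cite{ghk}. The product supermartingale in Lemma \ref{lem:exp} follows \cite{drucker,bb}, and a pilot on a random subset of instances is also used in \cite{beo}. The main difficulty is the lower bound. The least favorable prior depends on a multiplier that a policy may in effect choose after seeing the data, so no single change of measure is available. We interpolate between the priors of different multipliers, and show that a family of interpolants whose size does not depend on $M$ is enough.

Section \ref{sec:form} formulates the problem, and Section \ref{sec:local} introduces the single-source problem. Sections \ref{sec:lower} and \ref{sec:upper} contain the lower bound and the matching policy. Section \ref{sec:adapt} treats unknown configurations, Section \ref{sec:examples} gives the explicit evaluations, and Section \ref{sec:concl} concludes.

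We write $[n]:=\{1,\ldots,n\}$, and $\wedge$, $\vee$ for minimum and maximum. Logarithms are natural, and \emph{iid} means independent and identically distributed.

\section{Problem formulation}\label{sec:form}
There are $M$ independent sources. Source $i$ is in an unknown state $\theta_i$ from a finite set $\Theta_i$, and its observations $X_i(1),X_i(2),\ldots$ are read in this order. We write $\Pro_\theta$ for the law under the configuration $\theta=(\theta_1,\ldots,\theta_M)$.

At each instant, a \emph{policy} selects a possibly empty set of sources and reads one new observation from each of them. It stops at a time $T\in\{1,2,\ldots,\infty\}$ and, if $T<\infty$, reports for each source a decision $\Delta_i$ from a finite set. All choices may depend on past observations and on independent randomization. We denote by $N_i$ the number of observations read from source $i$.

\subsection{The sampling constraint}
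As in \cite{tf}, we fix $K\in(0,M]$ and require
\begin{equation}\label{budget}
\sum_{i=1}^M N_i\le KT\qquad\text{on }\{T<\infty\}.
\end{equation}
The case $K=M$ is that of full sampling.

\subsection{The error constraints}
For $j\in[r]$ we are given losses $\ell_{ij}(\theta_i,\Delta_i)\in[0,1]$, a tolerance $k_j>0$ and a level $\alpha_j=e^{-L_j}\in(0,1)$. We require
\begin{equation}\label{error}
\Pro_\theta\Big(T<\infty,\ \sum_{i=1}^M\ell_{ij}(\theta_i,\Delta_i)\ge k_j\Big)\le\alpha_j\qquad\text{for all }\theta\text{ and }j\in[r].
\end{equation}
Let $\cC$ be the class of policies that satisfy \eqref{budget} and \eqref{error}. The parameter that will have to be large is
\[
m:=\min_{j\in[r]}(k_j\wedge L_j).
\]

In anomaly identification, states and decisions lie in $\{0,1\}$, and we identify $\theta$ with the set $A$ of sources in state $1$. The generalized misclassification rate corresponds to $r=1$ and $\ell_{i1}=\mathbf 1\{\Delta_i\ne\theta_i\}$. The generalized familywise rates correspond to $r=2$, $\ell_{i1}=\mathbf 1\{\Delta_i>\theta_i\}$ and $\ell_{i2}=\mathbf 1\{\Delta_i<\theta_i\}$. With iid observations, these are the two problems of \cite{tf}.

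A \emph{product prior} is a vector $\pi=(\pi_1,\ldots,\pi_M)$ of distributions on the sets $\Theta_i$, and $\Pro_\pi$ is the law of the data when the states are drawn independently from it. Convex combinations of product priors are always taken coordinatewise. We evaluate $T$ under $\Pro_\pi$, while \eqref{error} remains in force for every $\theta$. Point masses are allowed, so this includes the quantity $\cJ_A:=\inf_{\cC}\Exp_A[T]$ studied in \cite{tf}.

\subsection{Distributional assumptions}
We assume only that, for each $i$ and $t$, the first $t$ observations of source $i$ have a positive density $f_{i,\vartheta}$ under each state $\vartheta\in\Theta_i$, with respect to a common measure. We suppress $t$ and set $f_{i,\pi}:=\sum_\vartheta\pi_i(\vartheta)f_{i,\vartheta}$.

\section{A single-source optimization problem}\label{sec:local}
A \emph{local test} of horizon $n$ for source $i$ is a stopping time $\tau\in\{0,\ldots,n\}$ together with a decision $d$. Both are based only on that source and on private randomization. Given $\lambda\in(0,\infty)^r$, a \emph{charge} is a bounded random vector $y\in\mathbb R^r$, known at time $\tau$, such that
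\begin{equation}\label{charge}
\Exp_\vartheta\big[\exp\{\lambda_j\ell_{ij}(\vartheta,d)-y_j\}\big]\le1\qquad\text{for all }\vartheta\in\Theta_i,\ j\in[r].
\end{equation}
Thus $y_j/\lambda_j$ is an observable substitute for the unobservable loss. By Jensen's inequality, $\Exp_\vartheta[y_j]\ge\lambda_j\Exp_\vartheta[\ell_{ij}(\vartheta,d)]\ge0$.

\begin{definition}
A \emph{design} consists of a horizon $n\ge1$, a multiplier $\lambda$, and a local test $(\tau_i,d_i)$ with a charge $y_i$ for each source. Its \emph{loads} under $\pi$ are
\begin{equation}\label{loads}
z_0:=\frac{\sum_i\Exp_\pi[\tau_i]}{Kn},\qquad z_j:=\frac{L_j+\sum_i\Exp_\pi[y_{ij}]}{\lambda_jk_j},\quad j\in[r].
\end{equation}
For $u>0$, we denote by $n_\pi(u)$ the least horizon of a design whose loads under $\pi$ are all at most $u$. If there is none, $n_\pi(u):=\infty$.
\end{definition}

Replacing $n_\pi(1)$ by $n_\pi(u)$ amounts to multiplying $K$ and every $k_j$ by $u$. We will use two elementary properties.
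\begin{itemize}
\item \emph{Mixing.} Loads are nonnegative and affine in $\pi$. Designs with the same $n$ and $\lambda$ can be mixed by letting each source choose among them at random. This takes the corresponding convex combination of their loads.
\item \emph{Scaling.} For $t\in(0,1]$, Jensen's inequality allows $(\lambda_j,y_{ij})$ to be replaced by $(t\lambda_j,ty_{ij})$ for all $i$. In $z_j$, this changes only the term $L_j/(\lambda_jk_j)$.
\end{itemize}

The best charges have an explicit form. For a local test of source $i$, a distribution $q$ on $\Theta_i$ and $t\ge0$, let
\[
W_{ij}(q,t):=\sum_{\vartheta\in\Theta_i}q(\vartheta)\,e^{t\ell_{ij}(\vartheta,d)}\,\frac{f_{i,\vartheta}}{f_{i,\pi}},
\]
where the densities are evaluated at the $\tau$ observations taken. Fix $n$, $\pi$ and weights $w_1,\ldots,w_r>0$. For an $r$-tuple $\bq=(q^1,\ldots,q^r)$ of product priors, $\lambda\in[0,\infty)^r$ and $\gamma\ge0$, define the optimal stopping value
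\begin{equation}\label{F}
F_i(\bq;\lambda,\gamma):=\inf_{(\tau,d)}\Exp_\pi\Big[\sum_{j=1}^rw_j\log W_{ij}(q_i^j,\lambda_j)+\gamma\tau\Big].
\end{equation}

\begin{lemma}\label{lem:dual}
For each source $i$ and $\lambda\in(0,\infty)^r$,
\[
g_i(\lambda,\gamma):=\inf_{(\tau,d,y)}\Exp_\pi\Big[\sum_jw_jy_j+\gamma\tau\Big]=\max_{\bq}F_i(\bq;\lambda,\gamma),
\]
where the infimum is over local tests of horizon $n$ and their charges.
\end{lemma}
\begin{IEEEproof}
Appendix \ref{app:dual}.
\end{IEEEproof}

\begin{remark}
Let $r=1$ and $w_1=1$. By Lagrangian duality for the constraint $z_0\le1$, the infimum of the tolerances $k$ for which $n_\pi(1)\le n$ is
\begin{equation}\label{formula}
\inf_{\lambda>0}\ \sup_{\gamma\ge0}\ \frac{|\log\alpha|+\sum_{i=1}^Mg_i(\lambda,\gamma)-\gamma Kn}{\lambda}.
\end{equation}
For the misclassification metric, write $p=\pi_i(1)$ and let $S_t$ be the log-likelihood ratio of state $1$ against state $0$. Then
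\[
g_i(\lambda,\gamma)=\max_{q\in[0,1]}\ \inf_{\tau\le n}\ \Exp_\pi\left[\log\frac{(1-q+qe^{\lambda+S_\tau})\wedge((1-q)e^\lambda+qe^{S_\tau})}{1-p+pe^{S_\tau}}+\gamma\tau\right].
\]
For iid observations, the inner problem is solved by backward induction in one state variable, and its value is concave in $q$.
\end{remark}

\section{A universal lower bound}\label{sec:lower}
From now on $\epsilon\in(0,1/2]$, and
\[
\eta:=\epsilon/100,\qquad\be:=1-\eta,\qquad h:=\frac{2\log(1/\eta)}{m},\qquad\delta:=e^{-c\epsilon^4m}.
\]
Here $c>0$ is a sufficiently small universal constant. We write $C_r$ for a sufficiently large constant that depends only on $r$.

\begin{theorem}\label{th:lower}
Suppose that $\epsilon^4m\ge C_r$. For every product prior $\pi$ and every policy in $\cC$,
\[
\Pro_\pi\big(T<n_\pi(1+\epsilon)\big)\le\delta.
\]
\end{theorem}
\begin{IEEEproof}
Appendix \ref{app:lower}.
\end{IEEEproof}

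The constants do not depend on $M$, $K$, $\pi$, the sets $\Theta_i$ or the distributions. The policy may use the data of all sources in every sampling, stopping and classification decision.

\section{A policy that attains the lower bound}\label{sec:upper}
Consider a design with $\lambda_jk_j\ge L_j$ for all $j$. This holds whenever its loads are at most $1$ under some prior. Set
\[
t_0:=2hKn/\eta,\qquad b_j:=\be\lambda_j+\log(1/\eta).
\]
We truncate each local test by letting $\tau_i':=\tau_i\wedge\lfloor t_0\rfloor$. If $\tau_i\le t_0$, we set $d_i':=d_i$ and $y_{ij}':=(\be y_{ij})\wedge b_j$. Otherwise $d_i'$ is a fixed decision and $y_{ij}':=b_j$.

In a \emph{run at rate} $\omega\in(0,1]$, we draw iid Bernoulli$(\omega)$ variables $\chi_i$, carry out in parallel the truncated tests of the sources with $\chi_i=1$, and compute
\[
Z_0:=\frac{\sum_i\chi_i\tau_i'}{\omega Kn},\qquad Z_j:=\frac{L_j+\omega^{-1}\sum_i\chi_iy_{ij}'}{\lambda_jk_j},\quad j\in[r].
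\]
A \emph{full run} has $\omega=1$. It \emph{passes} if $Z_j\le1-2\eta$ for all $0\le j\le r$. Policies abandon a run as soon as its next step would make $Z_0$ exceed $1$. In the analysis, $Z_j$ always refers to the completed run.

\begin{lemma}\label{lem:run}
\begin{enumerate}
\item[(i)] Under each $\Pro_\theta$, the probability that the full run passes and $\sum_i\ell_{ij}(\theta_i,d_i')\ge k_j$ is at most $\alpha_je^{-\eta m}$.
\item[(ii)] For each product prior $\pi$ and $0\le j\le r$, the mean $\bar z_j:=\Exp_\pi[Z_j]$ does not depend on $\omega$, satisfies $\bar z_j\le z_j+\eta z_0$, and
\[
\Pro_\pi\big(|Z_j-\bar z_j|>\eta(1+\bar z_j)\big)\le2e^{-\omega\eta^3/(2h)}.
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Appendix \ref{app:upper}.
\end{IEEEproof}

\begin{theorem}\label{th:upper}
Suppose that $\epsilon^4m\ge C_r$. For every product prior $\pi$ there is a policy in $\cC$ with
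\[
\Pro_\pi\big(T>n_\pi(1-\epsilon)\big)\le\delta.
\]
\end{theorem}
\begin{IEEEproof}
We may assume that $n:=n_\pi(1-\epsilon)$ is finite. Make a full run of a design with horizon $n$ and loads at most $1-\epsilon$. If it passes, stop at time $n$ with decisions $d_i'$. Otherwise give up, that is, set $T=\infty$. Passing implies \eqref{budget}, and Lemma \ref{lem:run}(i) gives \eqref{error}. By Lemma \ref{lem:run}(ii), $\bar z_j\le1-99\eta$, and the run fails with probability at most $2(r+1)e^{-\eta^3/(2h)}\le\delta$.
\end{IEEEproof}

Together, Theorems \ref{th:lower} and \ref{th:upper} show that, for a given $\pi$, nothing is gained to first order by letting the sampling of one source depend on the others. For $r=1$, they identify \eqref{formula} as the least tolerance that can be guaranteed in time $n$, up to factors $1\pm\epsilon$ in the tolerance and in $K$.

\begin{remark}\label{rem:fallback}
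The policies of this paper use at most half of each level $\alpha_j$. When they give up, they do so by time $2n$ and after at most $2Kn$ observations, where $n$ is the largest horizon used. Suppose that some policy with levels $\alpha_j/2$ and budget $K$ always stops by time $n_f$. We may then start it at time $2n$ instead of giving up, reusing the observations already read. The result belongs to $\cC$ and has $T\le2n+n_f$. In particular,
\[
(1-\delta)\,n_\pi(1+\epsilon)\le\inf_{\cC}\Exp_\pi[T]\le(1+\delta)\,n_\pi(1-\epsilon)+\delta n_f.
\]
\end{remark}

\section{Optimal policies for an unknown configuration}\label{sec:adapt}
The policy of Theorem \ref{th:upper} is valid under every configuration, but it is tuned to $\pi$. In this section we remove the tuning.

\subsection{Selecting a design}
Consider $Q$ designs with horizons $n_1\le\cdots\le n_Q$, each with $\lambda_jk_j\ge L_j$ for all $j$. Every local test is applied to its source from the first observation on, and observations already read are reused.

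If $K=M$, we sample all sources continuously. We stop at the first $n_l$ at which the full run of design $l$ passes, and give up if there is none.

If $K<M$, we make pilot runs of designs $1,2,\ldots$ at rate $\eta/Q$, until one of them has $Z_j\le1-10\eta$ for all $j$. We then devote $n_l$ instants to a full run of this design $l$, and stop if it passes. In all other cases we give up.

\begin{lemma}\label{lem:select}
Suppose that $2Q\le e^{\eta m}$, and that either $K=M$ or $2hQK\le\eta^2$. Then this policy belongs to $\cC$. If design $l$ has loads at most $1-\epsilon/2$ under a configuration $\theta$, then
\[
\Pro_\theta\big(T>(1+\eta)n_l\big)\le4(r+1)Q\,e^{-\eta^4/(2hQ)}.
\]
\end{lemma}
\begin{IEEEproof}
Appendix \ref{app:upper}.
\end{IEEEproof}

\subsection{Minimax optimality}
Let $\bar n(u):=\sup_\pi n_\pi(u)$, the supremum being over product priors. The next theorem rests on the fact that a list of designs whose length depends only on $\epsilon$ and $r$ serves all configurations.

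\begin{theorem}\label{th:minimax}
There is $C=C(\epsilon,r)$ with the following property. Suppose that $m\ge C$, and that either $K=M$ or $K\le m/C$. Then:
\begin{enumerate}
\item[(i)] for every policy in $\cC$ there is a $\theta$ with $\Pro_\theta(T<\bar n(1+\epsilon))\le e^{-m/C}$;
\item[(ii)] there is a policy in $\cC$ with $\Pro_\theta(T>(1+\epsilon)\bar n(1-\epsilon))\le e^{-m/C}$ for every $\theta$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Appendix \ref{app:upper}.
\end{IEEEproof}

\subsection{Simultaneous optimality}\label{sec:types}
Consider anomaly identification with iid observations, under either generalized metric. Suppose that each source is of one of $G$ types, a type being a fixed pair of distinct densities. Write $B\sim A$ if $A$ and $B$ contain the same number of sources of each type, and set
\[
\bar\cJ_A:=\inf_{\cC}\ \max_{B\sim A}\Exp_B[T].
\]
This is the best expected time for a policy that may be tuned to the number of anomalies of each type, but not to their labels. It is asymptotic to $\cJ_A$ whenever one policy attains all the values $\cJ_B$ to first order, as happens in the regime of \cite{tf}. Let $\pi^A$ be the product prior under which each source is anomalous with probability equal to the fraction of its type that lies in $A$.

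\begin{theorem}\label{th:types}
Let $M\to\infty$ with the types fixed. Suppose that $m/(\log M)^{G+1}\to\infty$, that each $L_j$ is bounded by a fixed power of $M$, and that either $K=M$ or $1\le K=o(m/(\log M)^G)$. For every $\epsilon$ and all large $M$ there is one policy in $\cC$ such that, for every $A\subseteq[M]$,
\[
(1-\epsilon)\,n_{\pi^A}(1+\epsilon)\ \le\ \bar\cJ_A\ \le\ \max_{B\sim A}\Exp_B[T]\ \le\ (1+\epsilon)\,n_{\pi^A}(1-\epsilon).
\]
\end{theorem}
\begin{IEEEproof}
Appendix \ref{app:upper}.
\end{IEEEproof}

\section{Two explicit regimes}\label{sec:examples}
We now take a single type in Subsection \ref{sec:types}, and let $M\to\infty$ with $1\le K=o(m/\log M)$. Then $K\bar\cJ_A/M$ is the optimal number of observations per source. We write $\Pro_0$, $\Pro_1$ for the two laws of one source, and $\Exp_p:=(1-p)\Exp_0+p\Exp_1$. In both regimes, the limit is attained by the policy of Theorem \ref{th:types} with $\epsilon\to0$ slowly. This policy does not know $|A|$.

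\subsection{A proportion of errors is tolerated}
\begin{corollary}\label{cor:dense}
Let $|A|/M\to p$, $k_j/M\to\kappa_j\in(0,1)$ and $L_j/M\to\xi_j\in(0,\infty)$. Let $\mathsf c(u)$ be the infimum of $\Exp_p[\tau]$ over all $\lambda$ and all local tests of finite horizon that have a charge with
\[
\xi_j+\Exp_p[y_j]\le u\lambda_j\kappa_j,\qquad j\in[r].
\]
Then every limit point of $K\bar\cJ_A/M$ lies between $\mathsf c(1+)$ and $\mathsf c(1-)$.
\end{corollary}
\begin{IEEEproof}
Appendix \ref{app:examples}.
\end{IEEEproof}

Since $\mathsf c$ is monotone, the limit exists and equals $\mathsf c(1)$ for all but countably many tolerance vectors on each ray. This is a single-source formula for the trade-off between sample size, proportion of errors and error exponent.

\subsection{Sparse anomalies}
Consider the misclassification metric. For $\beta\in(0,1]$ let
\[
\sN(\beta):=\inf\{\Exp_0[\tau]:\ \Pro_1(\tau<\infty)\le\beta\},
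\]
where $\tau\ge0$ is a randomized stopping time. This is the expected sample size of the best one-sided test. It is finite, as the one-sided likelihood ratio test shows. It is also convex, hence continuous on $(0,1)$. For $\rho\ge0$ and $0<\beta<1\wedge\rho^{-1}$, let
\[
\Phi(\beta):=\log\frac1\beta-(1+x)\log(1+x)+x\log\rho,\qquad x:=\rho(1-\beta),
\]
with $0\log0:=0$. This function decreases from $\infty$ to $0$.

\begin{corollary}\label{cor:sparse}
Let $k/(\log M)^2\to\infty$, $k/M\to0$, $|A|/k\to\rho\in[0,\infty)$ and $|\log\alpha|/k\to\xi\in(0,\infty)$. Then
\[
K\bar\cJ_A/M\to\sN(\beta^*),\qquad\text{where }\Phi(\beta^*)=\xi.
\]
\end{corollary}
\begin{IEEEproof}
Appendix \ref{app:examples}.
\end{IEEEproof}

\begin{remark}
Suppose that both Kullback--Leibler numbers equal $I<\infty$. The formula of \cite{tf} then has $V=kKI/M$, and so predicts $\xi/I$ observations per source. By Wald's inequality,
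\[
\sN(\beta^*)\ge\frac{\log(1/\beta^*)}{I}\ge\frac{\xi\vee\log\rho}{I}.
\]
The prediction is therefore too small by an arbitrarily large factor when $\log\rho$ is large compared with $\xi$. It is recovered as $\xi\to\infty$, because $\sN(\beta)\sim\log(1/\beta)/I$ as $\beta\to0$.

The sum-intersection rule stops when the $k$ smallest absolute log-likelihood ratios sum to at least $|\log\alpha|+\log\binom Mk$, which exceeds $k\log(M/k)$. All $M$ of them then sum to at least $M\log(M/k)$. By Wald's identity, it uses at least a constant times $\log(M/k)$ observations per source, whatever the sampling rule. Its efficiency therefore tends to $0$.
\end{remark}

\section{Conclusion}\label{sec:concl}
We determined the optimal time for sequential identification under generalized error metrics when the tolerances and $|\log\alpha|$ are large, uniformly in the number and the distributions of the sources. In this regime the Kullback--Leibler numbers no longer give the answer, and single-source optimal stopping values take their place.

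The results are first-order, and the constants have not been optimized. They do not cover bounded tolerances, for which \cite{tf} applies when $M$ is fixed, or fixed error levels. Theorems \ref{th:lower} and \ref{th:upper} hold for every budget, but the cost of not knowing the configuration remains open for $K$ between the two ranges of Section \ref{sec:adapt}. Dependence across sources is another open direction.

\appendices

\section{}\label{app:dual}
\begin{IEEEproof}[Proof of Lemma \ref{lem:dual}]
Write $W_j:=W_{ij}(q_i^j,\lambda_j)$. Averaging \eqref{charge} with respect to $q_i^j$ gives $\Exp_\pi[W_je^{-y_j}]\le1$. Hence $\Exp_\pi[\log W_j]\le\Exp_\pi[y_j]$, and $F_i\le g_i$ for every $\bq$.

For the reverse inequality, consider all triples $(\tau,d,y)$ with $y$ bounded, not necessarily a charge. By randomization, the vectors formed by the objective and the left sides of \eqref{charge} make up a convex subset of a Euclidean space. The choice $y_j=\lambda_j+1$ satisfies \eqref{charge} strictly. So there are Lagrange multipliers for \eqref{charge}, which we write as $\mu_jq_i^j(\vartheta)$ with $\mu_j\ge0$ and $q_i^j$ a distribution. For all such triples,
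\[
g_i\le\Exp_\pi\Big[\sum_j\big(w_jy_j+\mu_jW_je^{-y_j}-\mu_j\big)+\gamma\tau\Big].
\]
Each $\mu_j$ is positive, since otherwise we could let $y_j\to-\infty$. Minimize pointwise over $|y_j|\le b$ and let $b\to\infty$. The $j$th term decreases to
\[
w_j\log W_j+w_j\log(\mu_j/w_j)+w_j-\mu_j\le w_j\log W_j.
\]
Monotone convergence gives $g_i\le F_i(\bq;\lambda,\gamma)$.
\end{IEEEproof}

\section{}\label{app:lower}
In this appendix we prove Theorem \ref{th:lower}. Fix $\pi$, a horizon $n$ and a policy in $\cC$. Run the policy up to time $T\wedge n$, with arbitrary fixed decisions if $T>n$, and let $N_i\le n$ be the numbers of observations read. For a product prior $q$, define the random product measure
\[
\mu_q(\theta):=\prod_i\mu_{q,i}(\theta_i),\qquad\mu_{q,i}(\vartheta):=q_i(\vartheta)\,f_{i,\vartheta}/f_{i,\pi},
\]
with the densities evaluated at the data read. Put $\ell_j(\theta):=\sum_i\ell_{ij}(\theta_i,\Delta_i)$ and
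\[
\Lambda_j(q,t):=\log\sum_\theta\mu_q(\theta)e^{t\ell_j(\theta)}=\sum_i\log W_{ij}(q_i,t),
\]
where $W_{ij}$ is evaluated at $(N_i,\Delta_i)$. The likelihood ratio of $\Pro_\theta$ against $\Pro_\pi$ is $\prod_if_{i,\theta_i}/f_{i,\pi}$. Hence, by \eqref{error},
\begin{equation}\label{com}
\Exp_\pi\big[e^{\Lambda_j(q,0)}\big]=1,\qquad\Exp_\pi\big[\mu_q(\ell_j\ge k_j);\,T\le n\big]\le e^{-L_j}.
\end{equation}
We will show that stopping early forces $\mu_q(\ell_j\ge k_j)$ to be much larger than $e^{-L_j}$, for some $j$ and some $q$ in a small deterministic family.

We use repeatedly that $W_{ij}$ is linear in $q$, that $W_{ij}(\pi_i,t)\ge1$, and that, by H\"older's inequality,
\begin{equation}\label{holder}
\log W_{ij}(q,\be t)\le\be\log W_{ij}(q,t)+\eta\log W_{ij}(q,0).
\end{equation}

\subsection{Two lemmas}
The first lemma replaces least favorable priors by priors that cannot be distinguished too well from $\pi$. This is what removes the dependence on $M$.

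\begin{lemma}\label{lem:thin}
If $\sum_iF_i(\bq;\be\lambda,\gamma)\ge a>0$, then there is $\bq'$ such that
\[
\sum_iF_i(\bq';\lambda,\gamma/\be)\ge a,\qquad\sum_iF_i(\bq';0,\gamma/\eta)\ge-a/\eta.
\]
\end{lemma}
\begin{IEEEproof}
Let $A_1:=\be\sum_iF_i(\bq;\lambda,\gamma/\be)$ and $A_0:=\eta\sum_iF_i(\bq;0,\gamma/\eta)$. The choice $\tau=0$ shows that $A_1<\infty$ and $A_0\le0$.

Given two local tests $(\tau,d)$ and $(\tau',d')$ of one source, apply \eqref{holder} to the test $(\tau\vee\tau',d)$. Each $f_{i,\vartheta}/f_{i,\pi}$ is a $\Pro_\pi$-martingale, and $d$ is known at time $\tau$. By the conditional Jensen inequality, the two logarithms on the right of \eqref{holder} have means no larger than their means at times $\tau$ and $\tau'$, respectively. Since $\tau\vee\tau'\le\tau+\tau'$, we obtain $a\le A_1+A_0$.

Thus $t:=a/A_1\in(0,1]$ and $A_0\ge-A_1$. Let $\bq'$ have components $tq^j+(1-t)\pi$. By concavity of the logarithm, $F_i(\bq';\cdot,\cdot)\ge tF_i(\bq;\cdot,\cdot)$. Both claims follow.
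\end{IEEEproof}

The second lemma turns single-source bounds in expectation into an exponential bound for the whole policy.

\begin{lemma}\label{lem:exp}
Let $\lambda\in[0,\infty)^r$, $B_j:=\lambda_j+\log(1/\eta)/\be$, $H:=\sum_jw_jB_j$ and $0<s\le\eta^2/(6H)$. With $\tilde q^j:=\be q^j+\eta\pi$,
\[
\Exp_\pi\exp\Big\{-s\Big(\sum_jw_j\Lambda_j(\tilde q^j,\lambda_j)+(1+4\eta)\gamma\sum_iN_i\Big)\Big\}\le\exp\Big\{-s\sum_iF_i(\bq;\be\lambda,\gamma)\Big\}.
\]
\end{lemma}
\begin{IEEEproof}
We first consider one source and one local test. Write $F:=F_i(\bq;\be\lambda,\gamma)$ and $\gamma':=(1+4\eta)\gamma$.

\emph{Step 1: capping.} Let $U_j:=W_{ij}(q_i^j,0)$, $Y_j:=B_j\wedge\log W_{ij}(q_i^j,\lambda_j)$ and $\Xi:=\be\sum_jw_jY_j\le H$. We claim that
\[
\log W_{ij}(q_i^j,\be\lambda_j)\le\be Y_j+\eta(U_j-1).
\]
If $Y_j<B_j$, this follows from \eqref{holder}. If $Y_j=B_j$, the left side is at most $\be\lambda_j+\log U_j\le\be B_j+\eta U_j-1$. Since $\Exp_\pi[U_j]=1$, every local test satisfies
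\begin{equation}\label{cap}
\Exp_\pi[\Xi+\gamma\tau]\ge F.
\end{equation}

\emph{Step 2: smoothing.} Let $\psi(y):=\log(\eta+\be e^y)$ and $\Psi:=\sum_jw_j\psi(Y_j)$. Then
\[
\sum_jw_j\log W_{ij}(\tilde q_i^j,\lambda_j)\ge\Psi.
\]
The function $\psi$ is convex, with $\psi(0)=0$, $\psi'(0)=\be$ and $\psi''\ge\eta\be/e\ge\eta/3$ on $[-1,1]$. Hence $\psi(y)-\be y\ge(\eta/6)(y^2\wedge|y|)$. For $y\le B_j$ we also have $|\psi(y)|\le|y|\wedge B_j$, so that $\psi(y)^2\le(6B_j/\eta)(\psi(y)-\be y)$. Therefore $|\Psi|\le H$ and, by the Cauchy--Schwarz inequality,
\[
\Psi^2\le H\sum_jw_j\psi(Y_j)^2/B_j\le(6H/\eta)(\Psi-\Xi).
\]
It follows that $e^{-s\Psi}\le1-s\Psi+s^2\Psi^2\le1-s\Xi$.

\emph{Step 3: truncation.} Truncate the test at $\lfloor H/(\eta\gamma)\rfloor$, with a fixed decision if it has not stopped by then. There is no truncation if $\gamma=0$. Mark the quantities of the truncated test by $\circ$. We claim that
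\begin{equation}\label{pointwise}
e^{-s(\Psi+\gamma'\tau)}\le1-s(\Xi^\circ+\gamma\tau^\circ).
\end{equation}
We use that $1-e^{-x}\ge\be x$ for $0\le x\le\eta$. If $\gamma\tau\le H/\eta$, the two tests agree, $s\gamma'\tau\le\eta$ and $e^{-s\Psi}\ge\be$. The left side of \eqref{pointwise} is then at most $1-s\Xi-\be^2s\gamma'\tau$, and $\be^2\gamma'\ge\gamma$. If $\gamma\tau>H/\eta$, then $\Psi+\gamma'\tau\ge(1+3\eta)H/\eta$, so the left side is at most $1-s(1+\eta)H/\eta$. Since $\Xi^\circ+\gamma\tau^\circ\le(1+\eta)H/\eta$, the claim follows. By \eqref{cap} and \eqref{pointwise},
\begin{equation}\label{one}
\Exp_\pi\big[e^{-s(\Psi+\gamma'\tau)}\big]\le e^{-sF}\qquad\text{for every local test}.
\end{equation}

\emph{Step 4: all sources.} Let $V_i(t)$, $0\le t\le n$, be the Snell envelope under $\Pro_\pi$ of the bounded reward $\max_de^{-s(\Psi+\gamma't)}$, in the filtration of source $i$. By \eqref{one}, $V_i(0)\le e^{-sF_i}$. Given the past of the policy, the next observations of the selected sources are independent under $\Pro_\pi$, and each has its conditional law given the past of its own source. Hence the product of the $V_i$, each evaluated at the current number of observations of its source, is a supermartingale. At time $T\wedge n$ it dominates the variable in the statement.
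\end{IEEEproof}

\subsection{Proof of Theorem \ref{th:lower}}
It suffices to prove that $\Pro_\pi(T\le n)\le\delta$ for every integer $1\le n<n_\pi(1+\epsilon)$. By the choice of $C_r$, we may assume that $m\ge\eta^{-3}$. Define the grids
\begin{equation}\label{grid}
\Gamma_j:=\Big\{\frac{L_j}{l\eta k_j}:\ l\text{ an integer},\ 1\le l\le\frac1\eta+21\Big\},\qquad\Gamma:=\Gamma_1\times\cdots\times\Gamma_r.
\end{equation}

\emph{Step 1: priors for each grid point.} Fix $\lambda\in\Gamma$ and put $a_j:=\lambda_jk_j$, so that $\eta\le L_j/a_j\le1+21\eta$. The load vectors of the designs with horizon $n$ and multiplier $\be^2\lambda$ form a convex set. None of them has all coordinates at most $1+\epsilon$. By separation, there is a probability vector $(v_0,\ldots,v_r)$ with $v\cdot z\ge1+\epsilon$ for all of them. Set
\[
w_j:=\frac{v_j+\eta/r}{a_j},\qquad\gamma:=\frac{v_0}{Kn},\qquad a:=1+97\eta-\sum_{j=1}^r\frac{v_jL_j}{a_j}\in(0,3/2].
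\]
Mean charges are nonnegative and $\be^2(1+\epsilon)\ge1+97\eta$. Therefore $\sum_ig_i(\be^2\lambda,\gamma)\ge a$.

Apply Lemma \ref{lem:dual}, and then Lemma \ref{lem:thin} with $\be\lambda$ in place of $\lambda$. To the resulting $\bq'$ apply Lemma \ref{lem:exp} twice, with parameters $(\lambda,\gamma/\be)$ and $(0,\gamma/\eta)$. In both cases $B_j\le ha_j$, so $H\le2h$ and we may take $s=\eta^2/(12h)$. On $\{T\le n\}$ we have $\gamma\sum_iN_i\le v_0$ by \eqref{budget}. Markov's inequality now yields deterministic product priors $q^{\lambda,1},\ldots,q^{\lambda,r}$ such that, on $\{T\le n\}$ and outside an event of probability $2e^{-\eta^3/(12h)}$,
\begin{align}
\sum_jw_j\Lambda_j(q^{\lambda,j},\lambda_j)&\ge a-\eta-(1+6\eta)v_0,\label{good1}\\
\sum_jw_j\Lambda_j(q^{\lambda,j},0)&\ge-3/\eta.\label{good2}
\end{align}

\emph{Step 2: the exceptional event.} Let $\zeta:=\eta^4/(12r)$. Call $\pi$ and the $q^{\lambda,j}$, $\lambda\in\Gamma$, the base priors of constraint $j$. Let $\cQ_j$ consist of these and of all convex combinations
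\[
\sum_{l=1}^3c_lq^{(l)}+\Big(1-\sum_{l=1}^3c_l\Big)\pi,
\]
where the $q^{(l)}$ are base priors and the $c_l$ are multiples of $\zeta$. By \eqref{com}, on $\{T\le n\}$ and outside an event of probability $2e^{-\eta m}\sum_j|\cQ_j|$,
\begin{equation}\label{good3}
\Lambda_j(q,0)\le\eta L_j,\qquad\mu_q(\ell_j\ge k_j)<e^{-(1-7\eta)L_j}\qquad\text{for all }j\text{ and }q\in\cQ_j.
\end{equation}
The sizes of $\Gamma$ and $\cQ_j$ are bounded by a power of $1/\eta$ that depends only on $r$. So the union of all exceptional events has probability at most
\[
\eta^{-C_r'}\exp\Big\{-\frac{\eta^3m}{24\log(1/\eta)}\Big\},
\]
where $C_r'$ depends only on $r$. This is at most $\delta$ when $\epsilon^4m\ge C_r$. It remains to show that no outcome satisfies \eqref{good3} together with \eqref{good1} and \eqref{good2} for all $\lambda\in\Gamma$. Suppose that one does, and fix it.

\emph{Step 3: choice of a constraint.} By \eqref{good3}, the positive parts of the terms in \eqref{good2} sum to at most $2\eta$. So every term is at least $-4/\eta$. As $w_j\ge\eta^2/(rL_j)$, every base prior $q$ of constraint $j$ satisfies
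\begin{equation}\label{floor}
\Lambda_j(q,0)\ge-4rL_j/\eta^3.
\end{equation}
Next, for each $\lambda\in\Gamma$ there is a $j$ with
\begin{equation}\label{witness}
\Lambda_j(q^{\lambda,j},\lambda_j)\ge(1+50\eta)\lambda_jk_j-L_j.
\end{equation}
Otherwise \eqref{good1} would give $1+96\eta\le(1+50\eta)(1-v_0)+(1+6\eta)v_0+2\eta$, which is false.

Consequently there is one $j$ such that every element of $\Gamma_j$ is the $j$th coordinate of some $\lambda$ satisfying \eqref{witness} for this $j$. Indeed, if each $\Gamma_j$ contained an element without this property, the vector of these elements would violate \eqref{witness} for every $j$. We fix such a $j$ and drop it from the notation, writing $k$, $L$, $\ell$ and $\Lambda$.

\emph{Step 4: interpolation.} For product priors $q$ and $\nu$, let
\[
e(\nu):=\sum_i\sum_\vartheta\nu_i(\vartheta)\ell_{ij}(\vartheta,\Delta_i),\qquad D(\nu,q):=\sum_i\sum_\vartheta\nu_i(\vartheta)\log\frac{\nu_i(\vartheta)}{\mu_{q,i}(\vartheta)}.
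\]
The function $e$ is affine, $D$ is jointly convex, and $D(\nu,q)\ge-\Lambda(q,0)$. The product distribution $\nu^{q,t}$ proportional to $\mu_qe^{t\ell}$ satisfies
\[
t\,e(\nu^{q,t})-D(\nu^{q,t},q)=\Lambda(q,t).
\]
By Step 3, for each $x$ with $1/x\in\Gamma_j$ there is a pair $(\nu,q)$, with $q$ a base prior, whose point $(e,D)$ satisfies
\begin{equation}\label{points}
e-xD\ge(1+50\eta)k-xL,\qquad D\ge-\eta L.
\end{equation}
The pair $(\nu^{\pi,0},\pi)$ gives one more point, with $e\ge0$ and $D=0$.

Let $k':=(1+4\eta)k$ and $L':=(1-10\eta)L$. We claim that the convex hull of these points meets the quadrant $\{e\ge k',\,D\le L'\}$. If not, there are $u_1,u_2\ge0$, not both zero, such that $u_1e-u_2D\le u_1k'-u_2L'$ at all the points. The last point shows that $u_1>0$ and that
\[
x_0:=u_2/u_1\le k'/L'\le(1+15\eta)k/L.
\]
By \eqref{grid}, we can choose $x$ with $1/x\in\Gamma_j$ and $0\le x-x_0\le\eta k/L$. Its point satisfies $e-xD\le k'-x_0L'+(x-x_0)\eta L$. Comparing with \eqref{points}, we get
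\[
(1+50\eta)k\le k'+(1+\eta)(x-x_0)L+10\eta x_0L\le(1+17\eta)k.
\]
This is false, which proves the claim.

By Carath\'eodory's theorem, three of the pairs $(\nu^{(l)},q^{(l)})$, with convex weights $c_l$, give a point in the quadrant. Round $\be c_l$ up to a multiple $c_l'$ of $\zeta$, and let $c_0':=1-\sum_{l=1}^3c_l'\ge0$. Set
\[
q:=\sum_{l=1}^3c_l'q^{(l)}+c_0'\pi\in\cQ_j,\qquad\nu:=\sum_{l=1}^3\Big(\be c_l\nu^{(l)}+(c_l'-\be c_l)\nu^{q^{(l)},0}\Big)+c_0'\nu^{\pi,0}.
\]
By convexity and \eqref{floor},
\[
e(\nu)\ge\be k'\ge(1+2\eta)k,\qquad D(\nu,q)\le L'+3\zeta\cdot4rL/\eta^3=(1-9\eta)L.
\]

\emph{Step 5: the contradiction.} Under $\nu$, the loss $\ell$ is a sum of independent $[0,1]$-valued variables with mean $e(\nu)$. By Chebyshev's inequality, $p:=\nu(\ell\ge k)$ satisfies
\[
1-p\le\frac{e(\nu)}{(e(\nu)-k)^2}\le\frac{1+2\eta}{4\eta^2k}\le\eta.
\]
The log-sum inequality gives
\[
D(\nu,q)\ge-\log2-p\log\mu_q(\ell\ge k)-(1-p)\Lambda(q,0).
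\]
By the first part of \eqref{good3}, $-p\log\mu_q(\ell\ge k)\le(1-9\eta)L+\log2+\eta^2L\le(1-8\eta)L$. Hence $\mu_q(\ell\ge k)\ge e^{-(1-7\eta)L}$. This contradicts the second part of \eqref{good3} and completes the proof.\hfill$\blacksquare$

\section{}\label{app:upper}
In this appendix we prove the remaining results of Sections \ref{sec:upper} and \ref{sec:adapt}. Let $\phi(y):=e^{-y}-1+y\ge0$. By \eqref{charge}, each component $y$ of a charge satisfies, in every state,
\begin{equation}\label{phi}
\Exp[\phi(y)]\le\Exp[y].
\end{equation}

\begin{IEEEproof}[Proof of Lemma \ref{lem:run}]
Put $a_j:=\lambda_jk_j\ge L_j$, so that $b_j\le ha_j$.

(i) We have, pointwise,
\[
\exp\{\be\lambda_j\ell_{ij}(\vartheta,d_i')-y_{ij}'\}\le\eta+\be\exp\{\lambda_j\ell_{ij}(\vartheta,d_i)-y_{ij}\}.
\]
Indeed, if $y_{ij}'=b_j$ the left side is at most $\eta$, and otherwise this is the inequality $x^{\be}\le\eta+\be x$. So $y_i'$ is a charge of the truncated test for the multiplier $\be\lambda$. By independence, the product over $i$ of the left sides, with $\vartheta=\theta_i$, has $\Pro_\theta$-mean at most $1$. On the event in question its logarithm is at least $\be a_j-(1-2\eta)a_j+L_j\ge L_j+\eta m$. Markov's inequality proves (i).

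(ii) Since $\be y+\eta\phi(y)\ge\log\eta$ for all real $y$,
\[
y_{ij}'\le\be y_{ij}+\eta\phi(y_{ij})+2b_j\mathbf 1\{\tau_i>t_0\}.
\]
Moreover, $\sum_i\Pro_\pi(\tau_i>t_0)\le z_0Kn/t_0=\eta z_0/(2h)$. With \eqref{phi}, this gives $\bar z_j\le z_j+\eta z_0$ for $j\ge1$. For $j=0$ the bound is clear.

For $y\le b_j$ and $|t|\le\eta/(2b_j)$ we have
\[
e^{ty}-1-ty\le2b_jt^2\phi(y)\le\eta|t|\phi(y).
\]
For $y\le0$ this follows by comparing power series. For $y>0$, the left side is at most $t^2y^2$, and $\phi(y)\ge y^2/(2+y)\ge y^2/(2b_j)$.

Let $x_i:=y_{ij}'/a_j$ and $s:=\pm\eta^2/(2h)$. The last display and \eqref{phi} give
\[
\Exp_\pi[e^{sx_i}]\le1+(s+\eta|s|)\Exp_\pi[x_i].
\]
The same bound holds for $x_i:=\tau_i'/(Kn)$, because then $x_i\ge0$ and $|sx_i|\le\eta$. In both cases, with $\bar x:=\sum_i\Exp_\pi[x_i]\in[0,\bar z_j]$,
\[
\Exp_\pi\exp\Big\{s\sum_i\chi_ix_i\Big\}\le\exp\{\omega(s+\eta|s|)\bar x\}.
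\]
Markov's inequality for the two signs of $s$ completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:select}]
Each of the $2Q$ possible runs is a function of the sequences $X_i$ and of its own randomization, whether or not it is carried out. So Lemma \ref{lem:run}(i) and a union bound give error probabilities at most $Q\alpha_je^{-\eta m}\le\alpha_j/2$.

Let $K<M$, and suppose that the policy stops with design $l'$. The pilots took at most $\eta Kn_{l'}$ observations and at most $Q\cdot2hKn_{l'}/\eta\le\eta n_{l'}$ instants. The full run took at most $(1-2\eta)Kn_{l'}$ observations. Thus $n_{l'}\le T\le(1+\eta)n_{l'}$, and \eqref{budget} holds. For $K=M$, \eqref{budget} is automatic.

Outside an event of the stated probability, $|Z_j-\bar z_j|\le\eta(1+\bar z_j)$ in all runs and for all $j$. Design $l$ has $\bar z_j\le1-49\eta$, so its pilot would be accepted and its full run would pass. This settles the case $K=M$. For $K<M$, the first accepted pilot has index $l'\le l$. Its acceptance implies $\bar z_j\le1-8\eta$ for all $j$, so its full run passes.
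\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:minimax}]
Part (i) follows from Theorem \ref{th:lower}, because each $\Pro_\pi$ is an average of the finitely many $\Pro_\theta$.

For (ii), let $u:=1-\epsilon$ and assume that $n:=\bar n(u)$ is finite. All designs below have horizon $n$. By Lemma \ref{lem:select}, it suffices to find a list of $Q(\epsilon,r)$ designs such that, under each product prior, one of them has loads at most $1-\epsilon/2$. Designs that never have this property are then discarded.

By scaling, each $\pi$ has a design with multiplier in the grid $\Gamma$ of \eqref{grid} and loads at most $u+\eta$. Choose a finite set $\mathcal V\subset[0,\infty)^{r+1}$, depending only on $\epsilon$ and $r$, whose elements have coordinate sums at most $1+\eta$, and such that each probability vector is dominated coordinatewise by one of them.

Fix a map $v:\Gamma\to\mathcal V$. To a design with multiplier $\lambda\in\Gamma$ associate the affine function $\pi\mapsto v(\lambda)\cdot z(\pi)$. At each $\pi$, one of these functions is at most $u+2\eta$. The product priors form a compact convex set, so finitely many of the functions have minimum less than $u+3\eta$ everywhere. By the minimax theorem, a convex combination of them is at most $u+3\eta$ everywhere. Mixing those designs in the combination that share a multiplier, we obtain one design $\mathfrak d(\lambda,v)$ for each $\lambda\in\Gamma$, chosen arbitrarily if $\lambda$ has no weight, such that
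\begin{equation}\label{cover}
\min_{\lambda\in\Gamma}\ v(\lambda)\cdot z(\mathfrak d(\lambda,v);\pi)\le u+3\eta\qquad\text{for all }\pi.
\end{equation}

Now fix $\pi$. We claim that, for some $\lambda$, a mixture over $v$ of the designs $\mathfrak d(\lambda,v)$ has all loads at most $u+4\eta$. Otherwise, separation gives for each $\lambda$ a probability vector whose inner product with $z(\mathfrak d(\lambda,v);\pi)$ is at least $u+4\eta$ for every map $v$. Dominate this vector by some $v^*(\lambda)\in\mathcal V$. Since loads are nonnegative, the map $v^*$ violates \eqref{cover}. This proves the claim.

By Carath\'eodory's theorem, $r+2$ designs suffice in the mixture. Round their weights down to multiples of $\eta/(r+2)$ and renormalize. The loads are then at most $(u+4\eta)/\be\le1-\epsilon/2$. The number of mixtures of this form depends only on $\epsilon$ and $r$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:types}]
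Under $\pi^A$, the anomalous set $B$ satisfies $B\sim A$ with probability at least $(M+1)^{-G}$, because a binomial distribution with integer mean has its mode there. By Theorem \ref{th:lower}, for every policy there is a $B\sim A$ with
\[
\Pro_B\big(T<n_{\pi^A}(1+\epsilon)\big)\le(M+1)^G\delta=o(1).
\]
This proves the lower bound.

For the upper bound, note that the sign of the log-likelihood ratio of $t$ observations errs with probability at most $e^{-c_0t}$, where $c_0>0$ depends only on the types. Let $t$ be a sufficiently large fixed power of $M$. Applying this test to the sources one by one gives a policy as in Remark \ref{rem:fallback}, with $n_f=Mt$. With $\lambda_j=4L_j/k_j$ and the constant charges $e^{\lambda_j-c_0t}$, it also gives a design of horizon $2Mt$ with loads at most $1/2$. So $n_f$ and all the $n_\pi(1-\epsilon)$ are bounded by a power of $M$.

Partition the priors $\pi^A$ into $Q=O((\log M)^G)$ cells, within each of which every probability $\pi_i^A(\vartheta)$ varies by a factor of at most $1+\eta$. In each cell, choose the prior with the least $n_\pi(1-\epsilon)$ and a design that attains it. Replace each local test by the uniform mixture of the local tests of all sources of the same type. This leaves the loads under the chosen prior unchanged, and it makes the loads under any configuration $B$ equal to those under $\pi^B$.

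Mean charges are nonnegative in each state. Hence, if $\pi^B$ lies in the cell, the loads under $B$ are at most $(1+\eta)(1-\epsilon)\le1-\epsilon/2$, and the horizon is at most $n_{\pi^B}(1-\epsilon)$. Lemma \ref{lem:select} applies to these $Q$ designs for large $M$, and its bound decays faster than any power of $M$. Completing the policy as in Remark \ref{rem:fallback}, we obtain $\Exp_B[T]\le(1+\eta)n_{\pi^B}(1-\epsilon)+o(1)$, uniformly in $B$.
\end{IEEEproof}

\section{}\label{app:examples}
Theorem \ref{th:types} applies in both corollaries, so it remains to evaluate $n_{\pi^A}(1\pm\epsilon)$. By mixing over the sources, we may assume that all of them use the same local test and charge.

\begin{IEEEproof}[Proof of Corollary \ref{cor:dense}]
Fix a local test and charge that are admissible for $\mathsf c(1-2\epsilon)$. For large $M$ they give a design with loads at most $1-\epsilon$ at the horizon $\lceil M(\Exp_p[\tau]+\epsilon)/((1-\epsilon)K)\rceil$, which tends to infinity. This gives the upper bound.

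Conversely, let $p_M:=|A|/M$. Then $p\le(1+o(1))p_M$ and $1-p\le(1+o(1))(1-p_M)$. Mean charges are nonnegative in each state. Hence a design with horizon $n$ and loads at most $1+\epsilon$ is, for large $M$, admissible for $\mathsf c(1+2\epsilon)$ and has $\Exp_p[\tau]\le(1+2\epsilon)Kn/M$. Let $\epsilon\to0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor:sparse}]
For $\lambda\ge0$ with $\beta e^\lambda<1$, let
\[
R(\beta,\lambda):=(1-\beta)\log\frac{1-\beta}{1-\beta e^\lambda}.
\]
The function $\lambda-\rho R(\beta,\lambda)$ is concave in $\lambda$. For $0<\rho<1/\beta$ it is maximized at $e^{-\lambda}=\beta(1+x)$, and substitution gives
\[
\Phi(\beta)=\sup_\lambda\{\lambda-\rho R(\beta,\lambda)\}.
\]
This identity also holds for $\rho=0$. The supremum is $0$ when $\rho\beta\ge1$, and we extend $\Phi$ accordingly. For $\rho\beta<1$, differentiation gives $\Phi'(\beta)\le-(1-\rho\beta)(1/\beta-1)<0$, so $\beta^*$ is well defined.

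\emph{Upper bound.} Fix $\beta<\beta^*$. For small $\epsilon$ there is $\lambda$ with $\xi+\rho R(\beta,\lambda)<(1-\epsilon)\lambda$. Take $\tau_0$ with $\Exp_0[\tau_0]\le\sN(\beta)+\epsilon$ and $\Pro_1(\tau_0<\infty)=\beta$. Equality can be arranged by mixing with the stopping time $0$. Let $t:=\lceil\sqrt{M/k}\rceil$, $\tau:=\tau_0\wedge t$ and $d:=\mathbf 1\{\tau_0>t,\,S_t>0\}$. Then $\Pro_0(d=1)\le e^{-c_0t}$, and $\beta_M:=\Pro_1(d=0)\to\beta$. Direct substitution in \eqref{charge} shows that
\[
y:=e^{\lambda-c_0t}+d\,\log\frac{1-\beta_M}{1-\beta_Me^\lambda}
\]
is a charge for large $M$. Since $Me^{-c_0t}=o(k)$, the total mean charge is $k(\rho R(\beta,\lambda)+o(1))$. The mean number of observations is at most $M\Exp_0[\tau_0]+|A|t$, and $|A|t=o(M)$. Finally, $t=o(M/K)$, so the horizon imposes no restriction. Hence
\[
\limsup\ Kn_{\pi^A}(1-\epsilon)/M\le(\sN(\beta)+\epsilon)/(1-\epsilon).
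\]
Let $\epsilon\to0$ and then $\beta\uparrow\beta^*$.

\emph{Lower bound.} Take a design with horizon $n=n_{\pi^A}(1+\epsilon)$ and loads at most $1+\epsilon$, and write $L:=|\log\alpha|$. By scaling, we may assume that $\lambda\le L/(\epsilon k)$ and
\begin{equation}\label{sparse}
L+(M-|A|)\Exp_0[y]+|A|\Exp_1[y]\le(1+2\epsilon)\lambda k.
\end{equation}
Pass to a subsequence along which $Kn/M$ tends to its lower limit and $\lambda\to\lambda_*\in(0,\infty)$. By \eqref{sparse}, $\Exp_0[y]\to0$. Since $\lambda\Pro_0(d=1)\le\Exp_0[y]$, and by \eqref{phi}, there is $\epsilon_M\to0$ such that the event $E:=\{d=0,\ |y|\le\epsilon_M\}$ has $\Pro_0(E)\to1$. Along a further subsequence, $\Pro_1(E)\to\beta$.

Suppose that $\beta>\beta^*$. By \eqref{charge},
\[
\Pro_1(E)e^{\lambda-\epsilon_M}+\Exp_1[e^{-y};E^c]\le1.
\]
Hence $\lambda_*\le\log(1/\beta)$, and Jensen's inequality on $E^c$ gives $\liminf\Exp_1[y]\ge R(\beta,\lambda_*)$, where $R:=\infty$ if $\beta e^{\lambda_*}=1$. Then \eqref{sparse} yields $\xi+\rho R(\beta,\lambda_*)\le(1+2\epsilon)\lambda_*$, the second term being omitted if $\rho=0$. Therefore
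\[
\Phi(\beta)\ge\xi-2\epsilon\log(1/\beta^*).
\]
In all cases, then, $\beta\le\beta_\epsilon$ for a number $\beta_\epsilon$ that tends to $\beta^*$ as $\epsilon\to0$.

Finally, define a one-sided test as follows. On $E$, stop at time $\tau$. On $E^c$, apply to new observations a fixed stopping time that has finite $\Pro_0$-mean and is finite with $\Pro_1$-probability at most $\epsilon$. The resulting stopping time has $\Pro_0$-mean $\Exp_0[\tau]+o(1)$, and it is finite with $\Pro_1$-probability at most $\beta_\epsilon+2\epsilon$ for large $M$. As $(M-|A|)\Exp_0[\tau]\le(1+\epsilon)Kn$, we conclude that
\[
\sN(\beta_\epsilon+2\epsilon)\le(1+\epsilon)\liminf Kn/M.
\]
Let $\epsilon\to0$ and use the continuity of $\sN$.
\end{IEEEproof}

\end{document}
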